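# Polaron bubbles in the exact ground state of a Bose mixture with arbitrary masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosonic impurities in a Bose gas have been predicted to gather into a mixed bubble surrounded by the pure gas. This prediction has so far relied on approximate energy functionals. Here it is derived from the many-body Hamiltonian, in three dimensions and in the thermodynamic limit, for any mass ratio and a class of weak finite-range repulsions. Matching bounds determine the energy near the miscibility threshold. They imply that, in the bubble regime, the local composition of every ground state concentrates on two values, with errors vanishing as a power of the coupling. The limiting phase diagram is then classified. Partial miscibility occurs unless both the masses and the intraspecies couplings are equal, and two mixed phases never coexist. Polaron bubbles are possible exactly above one critical ratio of the intraspecies couplings. They require a repulsive induced three-body coupling, which is obtained in closed form.

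## 1 Introduction

Whether two quantum fluids mix is a basic question about their ground state. For two kinds of bosons, mean-field theory answers it with one number, $\chi=g_Bg_I/g^2$, built from the intraspecies couplings $g_B,g_I$ and the interspecies coupling $g$. The fluids mix for $\chi>1$ and separate completely for $\chi<1$ [1].

Naidon proposed an intermediate state, the polaron bubble, in the range $9/16<\chi<2$ [2]. That manuscript carries a notice of errors, and was superseded by the work of Naidon and Petrov [3]. Within the Bogoliubov approximation, they found mixed bubbles in a narrow window near $\chi=1$, gave formulas for its boundaries, and mapped the regimes for mass ratios 1, 5 and 20. Later studies treated one-dimensional rings [4] and spinor mixtures [5], also with approximate functionals. Rigorous results exist for trapped mixtures [6] and, in the thermodynamic limit, for the Lee-Huang-Yang energy with soft potentials [7]. The latter assumes equal masses and $\chi\ge1$, whereas three-dimensional dilute bubbles lie at $\chi<1$.

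To my knowledge, it has not been shown that the true ground state is partially miscible, nor which coexistences are possible for general masses. This work addresses both points for interactions in the Born regime. Section 2 derives the energy with controlled errors. Section 3 determines the phases. Section 4 takes the short-range limit relevant to atoms.

Several tools are borrowed. Convex envelopes were obtained from cell decompositions by Lebowitz and Penrose and by Lieb [8]. Completing squares with number-conserving operators, and estimating moments from the eigenvalue equation, follow Refs. [9,10]. Weak potentials and Gaussian trial states were used in Refs. [7,11].

## 2 Mediated interactions

### Model and energy

Consider bosons ($\sigma=B$) of mass $m_B=1$ and bosonic impurities ($\sigma=I$) of mass $m_I=z$, in a periodic cube of volume $V=L^3$, with $\hbar=1$. Their kinetic energies are $\epsilon_{\sigma k}=k^2/2m_\sigma$.

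Let $w_1\ge0$ be a smooth radial function supported in the unit ball, with integral one. Set $w(r)=R^{-3}w_1(r/R)$ and $u=w*w$, so that $0\le\hat u=\hat w^2\le1$. The boson-boson, impurity-impurity and boson-impurity potentials are

$$U_B=\lambda u,\qquad U_I=\lambda\alpha^2u,\qquad U=\lambda\alpha(1+\lambda\delta)u. \tag{1}$$

Here $\lambda$ is small, $\alpha>0$, and $\delta$ is the detuning from the threshold. With $q_B=1$ and $q_I=\alpha$, the densities are

$$n_\sigma=\frac{x_\sigma}{\lambda q_\sigma},\qquad (x_B,x_I)=(1-x,x).$$

The normalisation $x_B+x_I=1$ is a choice of length unit, making the healing length of order one.

Introduce the smeared densities $\phi_\sigma(r)=\lambda q_\sigma\sum_{i\in\sigma}w(r-r_i)$ and $\phi=\phi_B+\phi_I$. Since $\int\phi=V$, the Hamiltonian is exactly

$$H=\frac V{2\lambda}-\frac V2u(0)(x_B+\alpha x_I)+H',$$

$$H'=T+W+\delta\int\phi_B\phi_I,\qquad W=\frac1{2\lambda}\int(\phi-1)^2, \tag{2}$$

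where $T$ is the kinetic energy.

Let $e(x)$ be the ground-state energy of $H'$ per volume as $L\to\infty$. We use three standard facts about bounded repulsive potentials of finite range [12]. This limit exists. It is convex in $x$. It is bounded above by the limiting energy density of Fock-space states with the same mean densities. The box-gluing proofs of these facts do not depend on the number of species.

Write $\int_k=\int d^3k/(2\pi)^3$ and $\int_\omega=\int d\omega/2\pi$, and define

$$P_\sigma=\frac{2q_\sigma\epsilon_{\sigma k}}{\omega^2+\epsilon_{\sigma k}^2},\qquad P=x_BP_B+x_IP_I,$$

$$\mathcal G(k)=\frac12\int_\omega\ln(1+\hat uP),\qquad G(x_B,x_I)=\int_k\mathcal G(k). \tag{3}$$

This is the Bogoliubov zero-point energy in its familiar ring-sum form. Since $\int_\omega P_\sigma=q_\sigma$,

$$0\le\partial G/\partial x_\sigma\le q_\sigma u(0)/2=O(R^{-3}). \tag{4}$$

Finally, let $G(x)=G(1-x,x)$ and

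$$F(x)=G(x)+\delta\,x(1-x), \tag{5}$$

and let $F_c$ be the convex envelope of $F$ on $[0,1]$.

To describe the local composition, set

$$\Lambda=\lambda^{-1/13},\qquad \ell=R\Lambda,\qquad \eta=R^{-3}/\Lambda.$$

Take $L=2^p\ell$ and divide the volume into cubic cells of side $\ell$. For a cell holding $N_\sigma$ particles, put

$$x_\sigma=\lambda q_\sigma N_\sigma/\ell^3,\qquad Q=x_B+x_I,\qquad X=\min(x_I,1).$$

An overline denotes the quantum expectation averaged over cells.

**Theorem 1.** *Fix $w_1,z,\alpha$ and $\delta_0>0$. There is a constant $C$ such that, for all sufficiently small $\lambda$, all $\lambda^{1/40}\le R\le1$, $|\delta|\le\delta_0/R$ and $0<x<1$,*

$$|e(x)-F_c(x)|\le C\eta. \tag{6}$$

*Moreover, every sequence of ground states satisfies, as $L\to\infty$,*

$$\overline{F(X)}\le F_c(x)+C\eta,\qquad \overline{|Q-1|}+|\overline X-x|\le C/\Lambda. \tag{7}$$

Throughout this range $\eta\le\lambda^{1/520}$ and $\ell\ge1$. In the proof, $C$ denotes constants depending only on $w_1,z,\alpha,\delta_0$.

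### A matrix identity

Let $D>0$ be a finite diagonal matrix and $K\ge0$ a real symmetric matrix. Define

$$\Omega=(D^2+2D^{1/2}KD^{1/2})^{1/2},\qquad \Gamma=D^{-1/2}\Omega D^{-1/2}=1+2S.$$

The square root is operator monotone, so $\Omega\ge D$ and $S\ge0$. The relation $\Gamma D\Gamma=D+2K$ becomes

$$SDS+M=K/2,\qquad M=(DS+SD)/2. \tag{8}$$

Using $\int_\omega\ln[(\omega^2+a^2)/(\omega^2+b^2)]=a-b$ for $a,b>0$, one finds

$$\operatorname{Tr}M=\tfrac12\operatorname{Tr}(\Omega-D)=\frac12\int_\omega\ln\det\Big(1+\frac{2D}{\omega^2+D^2}K\Big). \tag{9}$$

### Upper bound

For each $k\ne0$, take the $2\times2$ matrices

$$D=\operatorname{diag}(\epsilon_{\sigma k}),\qquad K_{\sigma\sigma'}=\hat u(k)\sqrt{q_\sigma x_\sigma q_{\sigma'}x_{\sigma'}}.$$

Then $\operatorname{Tr}M=\mathcal G(k)$. Squeezing the modes $\pm k$ in the eigenbasis of $\Gamma$ gives a Gaussian state with

$$\rho_k=\langle a_k^\dagger a_k\rangle=\tfrac14(\Gamma+\Gamma^{-1}-2),\qquad \beta_k=\langle a_ka_{-k}\rangle=\tfrac14(\Gamma^{-1}-\Gamma).$$

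These matrices obey $\rho\le S^2$, $\|\rho\|,\|\beta\|\le\|S\|$ and $\|\rho+\beta\|\le\frac12$. The diagonal entries of Eq. (8) give $\|S\|\le C\hat u/k^2$ and $\rho_{\sigma\sigma}\le Cx_\sigma\hat u/k^2$. The mean densities are therefore restored by coherent condensates of densities $n^0_\sigma=n_\sigma[1+O(\lambda/R)]$.

By Wick's theorem, $\langle H\rangle/V$ tends to

$$\frac12\sum\hat U_{\sigma\sigma'}(0)n_\sigma n_{\sigma'}+\int_k\Big[\operatorname{Tr}D\rho+\sum\hat U_{\sigma\sigma'}\sqrt{n^0_\sigma n^0_{\sigma'}}(\rho+\beta)_{\sigma\sigma'}\Big]+\frac12\sum\int U_{\sigma\sigma'}(\check\rho_{\sigma\sigma'}^2+\check\beta_{\sigma\sigma'}^2),$$

where the checks denote inverse Fourier transforms.

The first term is $1/2\lambda+\delta x(1-x)$. The last is $O(\lambda/R^2)$, because $|\check\rho|,|\check\beta|\le C/R$. In the middle term, replacing $\hat U\sqrt{n^0n^0}$ by $K$ costs $O(\lambda/R^4)$, and

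$$\operatorname{Tr}[D\rho+K(\rho+\beta)]=\operatorname{Tr}M-\tfrac12\operatorname{Tr}K.$$

The last trace reproduces the $u(0)$ term in $H$. Thus $e\le F+C\eta$, and convexity of $e$ gives

$$e(x)\le F_c(x)+C\eta. \tag{10}$$

### Lower bound in one cell

Let $\mathcal C^\circ$ be the part of a cell $\mathcal C$ at distance at least $R$ from its boundary. On $\mathcal C^\circ$, the field $\phi$ depends only on the particles in $\mathcal C$. Consider

$$H_{\mathcal C}=T_{\mathcal C}+W_{\mathcal C},\qquad W_{\mathcal C}=\frac1{2\lambda}\int_{\mathcal C^\circ}(\phi-1)^2,$$

with Neumann boundary conditions and fixed $N_B,N_I$.

**Lemma.** *If $Q\le2$, the lowest eigenvalue of $H_{\mathcal C}$ satisfies $E\ge\ell^3G(x_B,x_I)-C\Lambda^2$.*

*Proof.* By Eq. (4) we may assume $E\le C\Lambda^3$. Let $\Psi$ be the normalised ground state.

Let $e_k$, $k\in(\pi/\ell)\mathbb N_0^3$, be the normalised cosine modes, and let $N_+$ count the particles with $k\neq0$. It commutes with $T_{\mathcal C}$ and satisfies $N_+\le C\ell^2T_{\mathcal C}$. Hence $\langle N_++1\rangle\le C\ell^2\Lambda^3$.

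For each species present and $k\neq0$, define

$$b_{\sigma k}=a_{\sigma0}^\dagger a_{\sigma k}/\sqrt{N_\sigma},\qquad y_{\sigma k}=b_{\sigma k}+b_{\sigma k}^\dagger.$$

For a bounded real function $f$ of zero mean on the cell,

$$\sum_{i\in\sigma}f(r_i)=\sqrt{N_\sigma/\ell^3}\sum_{k\ne0}\langle e_k,f\rangle y_{\sigma k}+Z_f, \tag{11}$$

where $Z_f=\sum_{k,p\ne0}\langle e_k,fe_p\rangle a_{\sigma k}^\dagger a_{\sigma p}$. One has $Z_f^2\le\|f\|_\infty^2(N_+^\sigma)^2$, with $N_+^\sigma\le N_\sigma$ the contribution of species $\sigma$ to $N_+$. Together with the usual bounds on creation operators, this gives in any state

$$\Big\langle\Big(\sum_{i\in\sigma}f(r_i)\Big)^2\Big\rangle\le9\|f\|_\infty^2N_\sigma\langle N_++1\rangle. \tag{12}$$

*Step 1: the second moment of $N_+$.* We have $E^2\ge\|T_{\mathcal C}\Psi\|^2+2\operatorname{Re}\langle T_{\mathcal C}\Psi,W_{\mathcal C}\Psi\rangle$. Integrate by parts twice, noting that $W_{\mathcal C}\ge0$ and that $\nabla_iW_{\mathcal C}=0$ for $r_i\in\partial\mathcal C$. This gives

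$$\|T_{\mathcal C}\Psi\|^2\le E^2+\Big\langle\sum_i\frac{\nabla_i^2W_{\mathcal C}}{2m_i}\Big\rangle,$$

where

$$\nabla_i^2W_{\mathcal C}=\int_{\mathcal C^\circ}\big[\lambda q_i^2|\nabla w(r-r_i)|^2+q_i(\phi-1)\nabla^2w(r-r_i)\big]dr.$$

Since $N_\sigma\le C\ell^3/\lambda$, the first terms sum to at most $C\ell^3R^{-5}$. The function $\nabla^2w(r-\cdot)$ has zero mean. By Cauchy-Schwarz and Eq. (12), the second terms contribute at most

$$C(\lambda\Lambda^3)^{1/2}\,\ell^{3/2}R^{-5}(\ell^3/\lambda)^{1/2}(\ell^2\Lambda^3)^{1/2}=C\Lambda^7/R.$$

This is the largest contribution, so

$$\langle N_+^2\rangle\le C\ell^4\Lambda^7/R=CR^3\Lambda^{11}. \tag{13}$$

*Step 2: linearisation.* For $r\in\mathcal C^\circ$, radial symmetry gives $\langle e_k,w(r-\cdot)\rangle=\hat w(k)e_k(r)$. Apply Eq. (11) to $f=w(r-\cdot)-\ell^{-3}$. With $a=(\sigma,k)$,

$$\frac{\phi(r)-1}{\sqrt\lambda}=c+\sum_av_a(r)y_a+Z(r),$$

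where $c=(Q-1)/\sqrt\lambda$ and $v_a=\sqrt{q_\sigma x_\sigma}\,\hat w(k)e_k$. By Eq. (13),

$$\int_{\mathcal C^\circ}\langle Z^2\rangle\le C\lambda\ell^3R^{-6}\langle N_+^2\rangle\le C\lambda\Lambda^{14}=C\Lambda.$$

Since $\langle W_{\mathcal C}\rangle\le C\Lambda^3$, the triangle inequality shows that dropping $Z$ costs at most $C\Lambda^2$.

Also $b_a^\dagger b_a\le a_a^\dagger a_a$. With $D_a=\epsilon_{\sigma k}$, we obtain

$$E\ge\Big\langle b^\dagger Db+\frac12\int_{\mathcal C^\circ}(c+v\cdot y)^2\Big\rangle-C\Lambda^2. \tag{14}$$

At fixed particle numbers the sum $v\cdot y$ converges in norm, with bounds uniform in $r$. We may thus keep finitely many modes and remove the cutoff at the end.

Let $t$ be the real vector minimising $\frac14tDt+\frac12\int_{\mathcal C^\circ}(c+v\cdot t)^2$. The shift $b\to b+t/2$ removes the linear terms in Eq. (14), leaves a nonnegative constant, and preserves all commutators. It remains to bound

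$$b^\dagger Db+\tfrac12yKy,\qquad K_{aa'}=\int_{\mathcal C^\circ}v_av_{a'}.$$

*Step 3: completing the square.* Using Eq. (8) and $[b_a,b_{a'}]=0$,

$$b^\dagger Db+\tfrac12yKy=(b+Sy)^\dagger D(b+Sy)+\sum_{aa'}M_{aa'}[b_a,b_{a'}^\dagger].$$

The commutators vanish between different species. Within one species,

$$[b_{\sigma k},b_{\sigma p}^\dagger]=\delta_{kp}-\big(\delta_{kp}N_+^\sigma+a_{\sigma p}^\dagger a_{\sigma k}\big)/N_\sigma.$$

The expectation of the parenthesis is a positive matrix of norm at most $2\langle N_+\rangle$. Equation (8) gives $M\le K/2$, and Bessel's inequality gives $\operatorname{Tr}K_{\sigma\sigma}\le\lambda q_\sigma^2N_\sigma u(0)$. The parenthesis therefore costs at most $C\lambda R^{-3}\langle N_+\rangle\le C$, however small $N_\sigma$ is. Hence $E\ge\operatorname{Tr}M-C\Lambda^2$, up to an error that vanishes when the cutoff is removed.

*Step 4: the trace.* Put $\Theta_{kp}=\int_{\mathcal C^\circ}e_ke_p$. Then $0\le\Theta\le1$ and $\Theta_{kk}\ge1-48/\Lambda$. The determinant in Eq. (9) equals $\det(1+\Theta^{1/2}\Pi\Theta^{1/2})$, where $\Pi$ is diagonal with entries $\Pi_k=\hat uP$.

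If $f_j$ are orthonormal eigenvectors of $\Theta^{1/2}\Pi\Theta^{1/2}$, its eigenvalues are $\sum_kp_{jk}\Pi_k$ with $p_{jk}=|(\Theta^{1/2}f_j)_k|^2$. These weights obey $\sum_kp_{jk}\le1$ and $\sum_jp_{jk}=\Theta_{kk}$. Concavity of the logarithm yields

$$\operatorname{Tr}M\ge\sum_{k\neq0}\Theta_{kk}\,\mathcal G(k)\ge(1-48/\Lambda)\sum_{k\neq0}\mathcal G(k).$$

To compare the sum with an integral, rescale $\omega$ by $k^2$. This gives $\mathcal G=k^2\Phi(\hat u/k^2)$, where $\Phi$ is concave, $\Phi(0)=0$, $0\le\Phi'\le C$ and $\Phi(s)\le C\sqrt s$. Therefore $\mathcal G(0^+)=0$ and

$$|\mathcal G'(k)|\le2k\Phi+C|\hat u'|\le C(1+k)^{-1}(1+Rk)^{-3}.$$

The last function has integral $O(R^{-2})$ over momentum space. The Riemann sum thus differs from $\ell^3G$ by at most $C\ell^2R^{-2}=C\Lambda^2$. Since $\ell^3G\le C\Lambda^3$, the lemma follows. ∎

### Lower bound in the whole system

Take a ground state of $H'$. From $0\le\phi_B\phi_I\le\frac12[1+(\phi-1)^2]$ and Eq. (10),

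$$\langle T+W\rangle\le CR^{-3}V. \tag{15}$$

The spatial mean of $\langle(\phi-1)^2\rangle$ is then at most $C\lambda R^{-3}\le C\Lambda^{-2}$.

The number $\ell^3Q$ lies between the integrals of $\phi$ over $\mathcal C^\circ$ and over the cell enlarged by $R$. Hence $\overline{|Q-1|}\le C/\Lambda$. Since $\overline{x_I}=x$ and $|X-x_I|\le|Q-1|$, the second part of Eq. (7) follows.

Next, split configuration space according to which cell contains each particle, and discard the nonnegative integrand of $W$ outside the sets $\mathcal C^\circ$. Each piece of the wave function is an admissible Neumann trial state. The lemma and Eq. (4) give

$$\langle T+W\rangle/V\ge\overline{G(X)}-CR^{-3}\overline{|Q-1|}-C\eta. \tag{16}$$

Cells with $Q>2$ are included: their energy is nonnegative, while their contribution to the right side is negative for large $C$.

For the detuning term, let $\theta(t)=\max[t(1-t),0]$. This function is bounded and 1-Lipschitz, and $\theta(x_I)=X(1-X)$. Treating $\phi_I\le1$ and $\phi_I>1$ separately, one finds

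$$|\phi_B\phi_I-\theta(\phi_I)|\le|\phi-1|+|\phi-1|^2.$$

Equation (15) gives $\overline{N_++1}\le C\ell^2\Lambda^3$. By Eq. (12) and Cauchy-Schwarz, the mean of $|\phi_I-x_I|$ over the sets $\mathcal C^\circ$ is at most

$$C\lambda R^{-3}(\ell^3/\lambda)^{1/2}(\ell^2\Lambda^3)^{1/2}\le C\Lambda^{-2}.$$

The remaining volume fraction is at most $6/\Lambda$. Thus

$$V^{-1}\Big\langle\int\phi_B\phi_I\Big\rangle=\overline{X(1-X)}+O(1/\Lambda).$$

Combining this with Eq. (16) and Jensen's inequality,

$$\langle H'\rangle/V\ge\overline{F(X)}-C\eta\ge F_c(\overline X)-C\eta.$$

The Lipschitz constant of $F_c$ is $O(R^{-3})$, so $F_c(\overline X)\ge F_c(x)-C\eta$. With Eq. (10), this proves Theorem 1. ∎

### Effective couplings

The composition enters Eq. (3) linearly inside the logarithm, so

$$G(x)=G(0)+\frac12\int_{k,\omega}\ln(1+x\zeta),\qquad \zeta=\frac{\hat u(P_I-P_B)}{1+\hat uP_B}.$$

The ratio $P_I/P_B$ ranges between $\alpha z$ and $\alpha/z$. Hence $\zeta$ is bounded and integrable, and $1+\zeta$ is bounded away from zero. Differentiation gives

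$$G^{(j)}(x)=\frac{(-1)^{j-1}(j-1)!}2\int_{k,\omega}\Big(\frac\zeta{1+x\zeta}\Big)^j. \tag{17}$$

For $j\geq2$, define the effective $j$-body coupling between polarons as $g_j=(\lambda\alpha)^jF^{(j)}(0)$. It is the coefficient of $n_I^j/j!$ in $F$ at fixed $n_B+\alpha n_I$.

## 3 Ground-state phases

If $\alpha=z=1$, then $G$ is constant and only the two mean-field scenarios remain. In every other case $\zeta\not\equiv0$, and Eq. (17) shows that

$$G''''<0\quad\text{on }[0,1]. \tag{18}$$

This sign fixes the structure of the phase diagram. Using square brackets for divided differences, set

$$h=G''/2,\qquad s(x)=G[0,x,1],$$

$$\delta_-=\min\{h(0),h(1)\},\qquad \delta_+=\max_{[0,1]}s.$$

Call a composition *stable* if $F=F_c$ there. Two compositions *coexist* if one supporting line touches $F$ at both.

**Theorem 2.** *Let $(\alpha,z)\ne(1,1)$. Then $\delta_-<\delta_+$, and two compositions in $(0,1)$ never coexist. Furthermore:*

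1. *For $\delta\le\delta_-$, all compositions are stable. For $\delta>\delta_+$, only $0$ and $1$ are.*
2. *For $\delta_-<\delta<\delta_+$, the stable set is $\{0\}\cup[x_1,x_2]\cup\{1\}$ with $x_1<x_2$. One has $x_1>0$ exactly when $\delta>h(0)$, and $x_2<1$ exactly when $\delta>h(1)$.*
3. *The polaron-bubble window $h(0)<\delta<\delta_+$ is nonempty exactly when $\alpha>\alpha_c$, where $\alpha_c$ is the unique zero of*
$$\mathcal B(\alpha)=\frac12\int_{k,\omega}\mathcal L(\zeta),\qquad \mathcal L(t)=\ln(1+t)-t+\frac{t^2}2. \tag{19}$$
*This zero lies between $z$ and $1/z$.*
4. *For every $z\ne1$, there is a nonempty open set of $(\alpha,\delta)$ in which both $x_1>0$ and $x_2<1$.*

*Proof.* By Eq. (18), $h$ is strictly concave. The Hermite-Genocchi formula expresses $s(x)$ as the average of $h(t_1+t_2x)$ over the triangle $t_1,t_2\ge0$, $t_1+t_2\le1$. So $s$ is strictly concave and $s>\delta_-$. Statement 1 follows from

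$$F''=2(h-\delta),\qquad F(x)-(1-x)F(0)-xF(1)=x(1-x)[\delta-s(x)].$$

At a stable interior point, $F''\ge0$. Between two such points, strict concavity of $F''$ forces $F''>0$, so they cannot share a tangent.

Every point between them is also stable. Its tangent lies below $F$ between the two points by convexity, and below one of their tangents elsewhere. The stable interior points therefore form an interval.

For $\delta<\delta_+$, the function $F$ dips below its chord, so this interval is nonempty. It is not a single point. Otherwise $F_c$ would be affine on both sides of that point and differentiable at it, and would equal the chord.

If $\delta>h(0)$, then $F''<0$ near zero, so $x_1>0$. If $\delta\le h(0)$, then $F''>0$ between zero and any stable interior point, and the tangent argument gives $x_1=0$. The other end is identical. This proves statement 2.

By Eq. (17),

$$s'(0)=s(0)-h(0)=G(1)-G(0)-G'(0)-\tfrac12G''(0)=\mathcal B.$$

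If $\mathcal B>0$, then $\delta_+\ge s(0)>h(0)$. If $\mathcal B\le0$, concavity gives $\delta_+=s(0)\le h(0)$.

Now $\mathcal L'(t)=t^2/(1+t)$, and $\zeta$ increases with $\alpha$. Thus $\mathcal B$ is strictly increasing. It is nonpositive at $\alpha=\min(z,1/z)$, where $\zeta\le0$, and nonnegative at $\alpha=\max(z,1/z)$, where $\zeta\ge0$. This proves statement 3.

Finally, take $z\ne1$ and $\alpha=\alpha_c$. Then $\delta_-<\delta_+=h(0)$, so $h(1)<\delta_+$. By continuity, both $h(0)$ and $h(1)$ lie below $\delta_+$ for slightly larger $\alpha$. Statement 4 follows. ∎

Statement 4 shows that the "pinch" regions displayed in Ref. [3] exist for every mass imbalance. Statements 1 and 2 show that no further regime is possible.

The two theorems now give the structure of the exact ground state.

**Theorem 3.** *Fix $R\le1$, $z$, $\alpha>\alpha_c$, $h(0)<\delta<\delta_+$ and $0<x<x_1$. For small $\lambda$, every sequence of ground states satisfies, as $L\to\infty$,*

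$$\overline{X(X-x_1)^2}\le C'\lambda^{1/13},\qquad |\overline X-x|\le C'\lambda^{1/13}, \tag{20}$$

*with $C'$ independent of $\lambda$. Consequently, as $\lambda\to0$, the distribution of $X$ converges to weight $x/x_1$ at the mixed composition $x_1\in(0,1)$ and weight $1-x/x_1$ at the pure composition $0$.*

*Proof.* On $[0,x_1]$, the envelope $F_c$ is the line $\tau$ through $(0,F(0))$ that is tangent to $F$ at $x_1$. Hence

$$F(X)-\tau(X)=X(X-x_1)^2\,F[0,x_1,x_1,X].$$

By Eq. (18), the last factor decreases with $X$. It is positive at $X=1$, since otherwise $\tau$ would be the chord of $F$, contradicting $\delta<\delta_+$. Equation (7) gives $\overline{(F-\tau)(X)}\le C\eta$, and Eq. (20) follows. ∎

The domains are much larger than the cells. Apply Eqs. (12) and (15) in a cube of side $\ell'=2^j\ell$, with $f$ equal to the indicator of one octant minus $1/8$. The values of $x_I$ in the cube and in the octant differ on average by at most $C(\lambda/R^3)^{1/2}\ell'$. Summing over $j$, the same two-valued distribution is found on all such scales $\ell'\ll\lambda^{-1/2}$.

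The composition of the bubble follows from the tangent condition $F[0,x_1,x_1]=0$, that is,

$$\delta=\int_0^12t\,h(tx_1)\,dt.$$

By strict concavity of $h$, the right side is less than $h(0)+x_1G'''(0)/3$. Every polaron bubble therefore has

$$g_2<0<g_3,\qquad n_I^{\rm bubble}\equiv\frac{x_1}{\lambda\alpha}>\frac{3|g_2|}{2g_3}. \tag{21}$$

Three-body repulsion is thus necessary, in line with the picture of Ref. [2]. The equilibrium density of a liquid with only two- and three-body terms [13] is a strict lower bound on the density of the bubble.

## 4 Ultracold atomic mixtures

In atomic gases the range is much shorter than the healing length. Theorem 1 allows this limit to be taken together with $\lambda\to0$. For example, $R=\lambda^{1/52}$ gives $\eta=R$.

Let $J_{\sigma\sigma'}=\int_k\hat u^2/(\epsilon_{\sigma k}+\epsilon_{\sigma'k})=O(1/R)$, and hold fixed

$$\Delta=\delta+\tfrac12J_{BB}-\alpha J_{BI}+\tfrac12\alpha^2J_{II}.$$

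The convergent Born series for the physical couplings is

$$g_{\sigma\sigma'}=\hat U_{\sigma\sigma'}(0)-\hat U_{\sigma\sigma'}(0)^2J_{\sigma\sigma'}+O(\lambda^3/R^2).$$

It gives

$$\chi=1-2\lambda\Delta+O(\lambda^2/R^2). \tag{22}$$

To leading order, $\alpha^2=g_I/g_B$ and $\lambda^2=(4\pi a_B)^3n$, where $n=n_B+\alpha n_I$ and $a_B$ is the boson scattering length.

In Eq. (3), write $\ln(1+t)=\mathcal L(t)+t-t^2/2$ and use $\int_\omega P_\sigma P_{\sigma'}=2q_\sigma q_{\sigma'}/(\epsilon_{\sigma k}+\epsilon_{\sigma'k})$. Up to an affine function of slope $O(R^{-3})$,

$$F=\frac12\int_{k,\omega}\mathcal L(\hat uP)+\Delta\,x(1-x).$$

Replacing $\hat u$ by one costs $O(R)$. Indeed,

$$0\le\mathcal L(P)-\mathcal L(\hat uP)\le(1-\hat u)P^3,$$

while $1-\hat u\le C\min(1,R^2k^2)$ and $\int_\omega P^3\le Ck^{-4}$.

Now set $\epsilon=k^2/2$ and $\omega=\epsilon\,t/\sqrt{1-t^2}$. Then $P=p/\epsilon$ with

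$$p=2(1-t^2)[1+xY(t)],\qquad Y(t)=\frac{\alpha z}{1+(z^2-1)t^2}-1.$$

One integration by parts gives $\int_0^\infty\epsilon^{3/2}\mathcal L(p/\epsilon)\,d\epsilon=\frac{2\pi}5p^{5/2}$. Up to the affine function and $O(R)$, we find $F=G_0+\Delta x(1-x)$, where

$$G_0(x)=\frac4{5\pi^2}\int_0^1(1-t^2)\,[1+xY(t)]^{5/2}\,dt. \tag{23}$$

This is the threshold Lee-Huang-Yang energy, which Ref. [3] expresses through elliptic integrals.

In the form (23), $G_0''''<0$ is evident unless $\alpha=z=1$. The function $(1+Y)^{5/2}-1-\frac52Y-\frac{15}8Y^2$ is increasing and vanishes at $Y=0$, and it takes the place of $\mathcal L$ in Eq. (19). The proofs of Theorems 2 and 3 therefore apply with $(G,\delta)$ replaced by $(G_0,\Delta)$. The errors in Eq. (20) become $O(\eta+R)$.

The required integrals $A_j=\int_0^1(1-t^2)(1+\kappa t^2)^{-j}dt$, with $\kappa=z^2-1$, are elementary:

$$A_1=\frac{z^2\vartheta-1}\kappa,\qquad A_2=\frac{1+(z^2-2)\vartheta}{2\kappa},\qquad A_3=\frac{3-2z^{-2}+(3z^2-4)\vartheta}{8\kappa}.$$

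Here $\vartheta=\arccos(1/z)/\sqrt\kappa$, continued analytically to $z\le1$.

For $\alpha>\alpha_c$, the polaron bubble appears at

$$\Delta=\tfrac12G_0''(0)=\frac3{2\pi^2}\Big(\alpha^2z^2A_2-2\alpha zA_1+\frac23\Big),$$

which agrees with Eq. (S16) of the arXiv version of Ref. [3]. Since $G_0''>0$, the window lies at $\chi<1$, and by Eq. (22) its width is of order $\lambda$. At $\chi=1$ the ground state is fully mixed.

The three-body coupling is, to leading order,

$$g_3=\frac{3\lambda\alpha^3g_B}{2\pi^2n}\Big(\alpha^3z^3A_3-3\alpha^2z^2A_2+3\alpha zA_1-\frac23\Big). \tag{24}$$

It replaces the value $3g^3/(2g_B^2n_B)$ of Ref. [2], and is smaller by a factor of order $\lambda$ at fixed masses.

The existence criterion (19) becomes

$$\pi^2\mathcal B=\frac8{15}\alpha^{5/2}z^{3/2}-\frac32\alpha^2z^2A_2+\alpha zA_1-\frac15>0. \tag{25}$$

For heavy impurities, $zA_1\to\pi/2$ and $zA_2\to\pi/4$, so $\alpha_c\sim(3/8)^{2/5}z^{-3/5}$.

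For caesium-133 in lithium-7, $z\approx19$, and Eq. (25) reads

$$44.17\,\alpha^{5/2}-22.36\,\alpha^2+1.472\,\alpha-0.2>0.$$

The sign changes between $\alpha=0.20$ and $0.21$. Since $a_I/a_B=z\alpha^2$, a mixed bubble in pure lithium requires $a_I\gtrsim0.8\,a_B$. Real atomic potentials are outside the Born regime, so this application assumes the usual universality of the Lee-Huang-Yang energy.

## 5 Conclusion

For the interactions (1) and any mass ratio, partial miscibility has been derived from the many-body Hamiltonian, without assuming condensation, the Bogoliubov approximation or a local-density description. The sign of one fourth derivative determines all possible coexistences. It also yields a single existence threshold for polaron bubbles and shows that they need three-body repulsion.

The statements are asymptotic, with the thermodynamic limit taken before the weak-coupling limit. They do not establish a strict non-analyticity at fixed $\lambda$, the shape of a finite bubble, or the extension to hard potentials or to potentials with unrelated profiles.
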